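\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Quasi-stationary overlap structures by counting]
{Quasi-stationary Random Overlap Structures are Cascades: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random overlap structure is a random sequence of weighted particles together
with a covariance matrix of overlaps. It is robustly quasi-stationary if its
law is preserved by a family of random reweightings driven by that matrix.
Miller showed that the ergodic structures of this kind are continuous Ruelle
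Probability Cascades, provided the closure of the set of overlaps has no limit
points from below. We give a short, self-contained proof that does not need
this proviso. The central step is a first moment count. Among $N$ particles
sampled from the structure, the expected number that are far from all the
others grows like a power of $N$, even when their overlaps with finitely many
earlier samples are constrained. This count replaces both the induction over
overlap values in Miller's proof and the invariance principle in Panchenko's
proof of ultrametricity.
\end{abstract}

\maketitle

\section{Introduction}

A random overlap structure (ROSt), in normalized form, is a random pair
$(\xi,Q)$. Here $\xi_1\geq\xi_2\geq\cdots>0$ are the weights of the particles,
$\sum_i\xi_i=1$, and $Q=(q_{ij})$ is a symmetric positive semidefinite
$\N\times\N$ matrix with unit diagonal. The weights are positive because they
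arise from real positions $X_i$ through
$\xi_i=e^{\beta X_i}/\sum_je^{\beta X_j}$. We write
$S_Q=\{q_{ij}:i\neq j\}$, and call $Q$ ultrametric if
$q_{ij}\geq\min(q_{ik},q_{kj})$ for all $i,j,k$.

Let $\CC$ consist of the $\psi\in C^2(\R)$ such that $\psi'(0)\neq0$ and
$\E e^{\lambda\psi(z)}<\infty$ for every $\lambda\in\R$, where $z$ is a
standard Gaussian. Fix $\psi\in\CC$. For $r\in\N=\{1,2,\ldots\}$ and
$\lambda>0$, the particles evolve by
\begin{equation}
\label{eqn::evolution}
\Phi_{r,\lambda}(\xi,Q)=\left(\left(\frac{\xi_ie^{\lambda\psi(\kappa_i)}}
{\sum_j\xi_je^{\lambda\psi(\kappa_j)}}\right)_{\downarrow},\,Q^\pi\right).
\end{equation}
Given $(\xi,Q)$, the sequence $(\kappa_i)$ is centered Gaussian with covariance
$Q^{*r}=(q_{ij}^r)$. The new weights are put in decreasing order, tied
particles keeping their previous order, and $Q^\pi$ is $Q$ relabeled
accordingly. A ROSt is \emph{robustly quasi-stationary} (RQS) if every
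$\Phi_{r,\lambda}$ preserves its law. We call it \emph{ergodic} if every
measurable function $v$ satisfying $v(\Phi_{r,\lambda}(\xi,Q))=v(\xi,Q)$ a.s.\
for all $r,\lambda$ is a.s.\ constant. Ergodicity for any single one of the
maps, such as $\Phi_{1,1}$, implies this.

Motivated by the cavity method for the Sherrington-Kirkpatrick model, Aizenman,
Sims and Starr \cite{ASS07} asked whether robust quasi-stationarity singles out
the Ruelle Probability Cascades (RPCs). The case of independent increments was
treated by Ruzmaikina and Aizenman \cite{RA05}, and that of finite $S_Q$ by
Arguin and Aizenman \cite{AA09} and Arguin \cite{A08}. Miller
\cite[Theorem 1]{M08} proved the following theorem under the additional
hypothesis that $\overline{S_Q}$ has no limit points from below.

\begin{theorem}
\label{thm::main}
Let $(\xi,Q)$ be an ergodic, robustly quasi-stationary ROSt with
$S_Q\subseteq(-1,1)$. Then $(\xi,Q)$ is a continuous Ruelle Probability
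Cascade. In particular, $Q$ is ultrametric and $S_Q\subseteq[0,1)$ almost
surely.
\end{theorem}

The proof in \cite{M08} uses the classification for independent increments and
the Dovbysh-Sudakov representation \cite{DS82} to strip off the largest
overlaps one at a time. It then deforms the structure to one with finite $S_Q$,
applies \cite{AA09}, and passes to a limit.

The shortest existing route that we know of is different. Arguin \cite{A08}
derived the Ghirlanda-Guerra identities \cite{GG98} from quasi-stationarity and
ergodicity, under somewhat different assumptions on $\psi$ and on the family of
evolutions. Panchenko \cite{P13} proved that these identities force
ultrametricity. By Baffioni and Rosati \cite{BR00}, the law of one overlap then
determines the law of all of them. This route already makes no use of Miller's
hypothesis, so our contribution is the proof rather than the added generality.
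The hard part of the route is Panchenko's duplication theorem
\cite[Theorem 4]{P13}. It rests on an invariance principle under changes of
density, which is proved by controlling derivatives of all orders, then
extended to the masses of random sets, and finally applied with a tilt tending
to infinity.

We keep this outline and prove each of its steps. The main simplification is
Lemma \ref{lem::duplication}, which obtains duplication by computing one
expectation. In addition, we work throughout with samples from $\xi$ and with
the given $\psi$. We therefore need no directing measure, no classification for
independent increments, no extension of the dynamics to negative times, and no
central limit theorem. Apart from textbook analysis and probability, the only
inputs are the definition of the cascades and the Chinese restaurant rule for
Poisson-Dirichlet weights.

Section \ref{sec::rpc} identifies the cascades as the non-negative ultrametric
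structures that obey a certain urn rule. Section \ref{sec::prelim} shows that
ergodic RQS structures obey this rule. Section \ref{sec::duplication} shows
that the rule forces non-negativity and ultrametricity.

\section{Ruelle Probability Cascades}
\label{sec::rpc}

For $x\in(0,1)$, the Poisson-Dirichlet law $PD(x,0)$ is that of the ranked and
normalized atoms of a Poisson process on $(0,\infty)$ with intensity
$xs^{-x-1}ds$. These weights are a.s.\ distinct. An \emph{$x$-merger} of a
partition is performed by drawing a fresh $\eta\sim PD(x,0)$, labeling the
blocks independently according to $\eta$, and uniting blocks with equal labels.
The Chinese restaurant rule \cite[Theorem 3.2]{Pit06} states that, given how
the first $K$ blocks are grouped, block $K+1$ joins a given group of $d$ blocks
with probability
\begin{equation}
\label{eqn::crp}
(d-x)/K.
\end{equation}

The Bolthausen-Sznitman coalescent \cite{BS98} is the right-continuous Markov
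process $(\Gamma_u:u\geq0)$ of partitions of $\N$ that starts from singletons
and whose transition over a time $u>0$ is an $e^{-u}$-merger. Let $\tau_{ij}$
be the first time at which $i$ and $j$ share a block. For $i\neq j$ we have
$0<\tau_{ij}<\infty$ a.s.\ by \eqref{eqn::crp}. Let $\zeta\in(0,1)$, and let
$q\colon[0,1]\to[0,1]$ be non-decreasing and right-continuous with
$q(\zeta)=1$. The \emph{continuous RPC} with parameters $q,\zeta$ is the ROSt
in which $\xi\sim PD(\zeta,0)$ is independent of the coalescent and
\[ q_{ij}=q(\zeta e^{-\tau_{ij}}).\]
This is the definition in \cite{M08}, with the time change
$u\mapsto\zeta e^{-u}$ made explicit. Step functions $q$ give the finite level
cascades of Ruelle \cite{Ru87}.

Given any ROSt $(\xi,Q)$, draw particles $\sigma_1,\sigma_2,\ldots$
independently according to $\xi$. We call them \emph{replicas}, and put
\[ R_{ab}=q_{\sigma_a\sigma_b},\qquad R^n=(R_{ab})_{a,b\leq n},\qquad
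x(s)=\p(R_{12}<s).\]
The array $R$ is positive semidefinite with unit diagonal. It is also
exchangeable, meaning that permuting the replicas does not change its law.
Every particle is a.s.\ drawn at some point. We say that the \emph{urn rule}
holds if, for all $s\in[-1,1]$ and $1\leq a\leq n$,
\begin{equation}
\label{eqn::urn}
\p(R_{a,n+1}\geq s\mid R^n)=\frac{|\{b\leq n:R_{ab}\geq s\}|-x(s)}{n}.
\end{equation}
The count on the right includes $b=a$. These are the Ghirlanda-Guerra
identities for indicators of half-lines. The next proposition is known in
substance (see \cite{BR00} and \cite[Chapter 2]{Pbook}). We include a direct
proof.

\begin{proposition}
\label{prop::identify}
If $Q$ is ultrametric, $S_Q\subseteq[0,1)$, and the urn rule holds, then
$(\xi,Q)$ is a continuous RPC.
\end{proposition}
\begin{proof}
Let $\zeta=x(1)=1-\E\sum_i\xi_i^2\in(0,1)$. Since $x$ is left-continuous and
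$x(0)=0$, we can define $q(y)=\max\{s\in[0,1]:x(s)\leq y\}$. Then $q(y)\geq s$
if and only if $x(s)\leq y$. Hence $q$ is non-decreasing and right-continuous,
and $q(y)=1$ exactly when $y\geq\zeta$. Let $(\xi',Q')$ be the cascade with
these parameters and $R'$ its replica array. The classes of the relation
$q'_{ij}\geq s$ are the blocks of $\Gamma_{\log(\zeta/x(s))}$, where
$\Gamma_\infty$ has a single block.

We first show that $R\stackrel{d}{=}R'$. Fix $0<s_1<\cdots<s_k=1$ and put
$x_j=x(s_j)$. By ultrametricity, $R_{ab}\geq s_j$ is an equivalence relation.
Let $\Pi_j$ be its partition, and define $\Pi_j'$ from $R'$ in the same way. It
suffices to show that $(\Pi_j)_{j\leq k}\stackrel{d}{=}(\Pi'_j)_{j\leq k}$. In
both arrays, level $j$ has a single block if $x_j=0$, and agrees with level
$j+1$ if $x_j=x_{j+1}$. So we may assume that $0<x_1<\cdots<x_k=\zeta$.

Condition on the restrictions of all the $\Pi_j$ to $\{1,\ldots,n\}$. By
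\eqref{eqn::urn},
\begin{equation}
\label{eqn::join}
\p(n+1\text{ joins the block }B\text{ of level }j)=(|B|-x_j)/n.
\end{equation}
The position of $n+1$ is specified by the largest level at which it joins a
block together with that block, or by its joining none. The probability that
this block is $B$, at level $j$, equals \eqref{eqn::join} minus the
corresponding probabilities for the blocks of level $j+1$ inside $B$, if $j<k$.
Thus \eqref{eqn::join} determines the joint law of the partitions, by induction
on $n$.

We check that the $\Pi'_j$ also satisfy \eqref{eqn::join}. Let $\Pi'_{k+1}$
consist of singletons and set $x_{k+1}=1$, so that \eqref{eqn::join} is trivial
at level $k+1$. Each $\Pi'_j$ is obtained from $\Pi'_{j+1}$ by an independent
$(x_j/x_{j+1})$-merger. For $j=k$ this is the sampling from $\xi'$, and for
$j<k$ it is the Markov property of the coalescent. Suppose \eqref{eqn::join}
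holds at level $j+1$, where there are currently $K$ blocks, numbered by their
least elements. Then $n+1$ starts a new block at that level with probability
$Kx_{j+1}/n$. If $B$ is a block of level $j$ made up of $d$ of the $K$ blocks,
then by \eqref{eqn::crp} the probability that $n+1$ joins $B$ is
\[ \frac{|B|-dx_{j+1}}{n}+\frac{Kx_{j+1}}{n}\cdot\frac{d-x_j/x_{j+1}}{K}
=\frac{|B|-x_j}{n}.\]
Downward induction on $j$ gives \eqref{eqn::join}, and so
$R\stackrel{d}{=}R'$.

Finally, the classes of the relation $R_{ab}=1$ are the sets
$\{a:\sigma_a=i\}$, whose asymptotic densities are the $\xi_i$. The same holds
for $R'$. Hence $\xi\stackrel{d}{=}\xi'$, and in particular the $\xi_i$ are
a.s.\ distinct. Ranking the classes by density and choosing one replica from
each therefore recovers $(\xi,Q)$ from $R$. The same procedure recovers
$(\xi',Q')$ from $R'$, so the two structures have the same law.
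\end{proof}

\section{Preliminaries}
\label{sec::prelim}

In this section $\omega=(\xi,Q)$ is RQS and ergodic, and we prove the
following.

\begin{proposition}
\label{prop::urn}
Every ergodic RQS ROSt obeys the urn rule.
\end{proposition}

The idea of combining ergodicity with the symmetry of the increments in time is
due to Arguin \cite{A08}. We carry it out with the usual convexity argument for
the free energy, as in \cite{P10}.

For a real sequence $g$, let $Z(g)=\sum_i\xi_ie^{g_i}$, and let
$\la\cdot\ra_g$ denote the average over replicas drawn from the weights
$\xi_ie^{g_i}/Z(g)$. We omit the subscript when $g=0$. Inside the brackets, a
sequence written without an index is evaluated at $\sigma_1$.

Fix $r\in\N$. Given $\omega$, let $\kappa(1),\kappa(2),\ldots$ be independent
centered Gaussian sequences with covariance $Q^{*r}$, and set
\[ h^t_i=\psi(\kappa_i(t)),\qquad h=h^1,\qquad H^T=h^1+\cdots+h^T.\]
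For $\lambda>0$, let $\omega_T$ be the state after $T$ steps of
$\Phi_{r,\lambda}$ driven by these increments. It has the law of $\omega$, and
up to relabeling its weights are $\xi_ie^{\lambda H^T_i}/Z(\lambda H^T)$.

For $|\lambda|\leq L$, Jensen's inequality gives
\[ Z(\lambda h)^{\pm1}\leq\la e^{L|h|}\ra,\qquad
\la|h|^k\ra_{\lambda h}\leq\la|h|^ke^{L|h|}\ra\la e^{L|h|}\ra.\]
Since $\psi\in\CC$, the right-hand sides have finite moments of all orders.
This justifies the differentiations under $\E$ below. In particular,
$p(\lambda)=\E\log Z(\lambda h)$ is differentiable, with
$p'(\lambda)=\E\la h\ra_{\lambda h}$.

\begin{lemma}
\label{lem::velocity}
For every $\lambda>0$, $T^{-1}\log Z(\lambda H^T)\to p(\lambda)$ in $L^1$ as
$T\to\infty$.
\end{lemma}
\begin{proof}
We have
$\log Z(\lambda H^T)=\sum_{t=1}^T\log\la e^{\lambda h^t}\ra_{\lambda H^{t-1}}$,
and the summands form a stationary integrable sequence. By Birkhoff's theorem,
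their averages converge a.s.\ and in $L^1$ to a variable $V$ with mean
$p(\lambda)$. Write $\E[V\mid\omega]=v(\omega)$.

Let $g$ be the sequence of exponents in one step of an arbitrary
$\Phi_{r',\lambda'}$, independent of the $h^t$ given $\omega$. Let $\omega'$ be
the state that this step produces from $\omega$. Then $\omega'$ has the law of
$\omega$, and after relabeling the $h^t$ are fresh increments for $\omega'$.
Hence
\[ V'=\lim_{T\to\infty}\frac1T\log\frac{Z(g+\lambda H^T)}{Z(g)}\]
exists a.s.\ and $\E[V'\mid\omega,g]=v(\omega')$. The law of the ratio
$Z(g+\lambda H^T)/Z(\lambda H^T)=\la e^g\ra_{\lambda H^T}$ does not depend on
$T$, because $\omega_T\stackrel{d}{=}\omega$. Therefore $V'=V$ a.s., and
$v(\omega')=\E[V\mid\omega,g]=v(\omega)$. By ergodicity, $v=p(\lambda)$ a.s.

Deleting the first $t$ summands does not change $V$. So the Markov property
gives $\E[V\mid\omega,h^1,\ldots,h^t]=v(\omega_t)=p(\lambda)$. Letting
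$t\to\infty$, martingale convergence yields $V=p(\lambda)$.
\end{proof}

For $\rho\in[-1,1]$ let $c(\rho)=\E\psi(z)\psi(z')$, where $z,z'$ are jointly
standard Gaussian with correlation $\rho$.

\begin{lemma}
\label{lem::gg}
Let $f(\rho)=c(\rho^r)$. For every $n\geq1$ and every bounded measurable
$F=F(R^n)$,
\begin{equation}
\label{eqn::gg}
n\,\E[Ff(R_{1,n+1})]=\E[F]\,\E[f(R_{12})]+\sum_{b=2}^n\E[Ff(R_{1b})].
\end{equation}
\end{lemma}
\begin{proof}
Fix $0<\delta<\lambda$ and put $Y=H^T_{\sigma_1}/T-p'(\lambda)$. By Jensen's
inequality and the bound $e^{|y|}\leq e^y+e^{-y}$,
\[ \delta\la|Y|\ra_{\lambda H^T}\leq\frac{\log2}{T}+\max_{\pm}
\left\{\frac1T\log\frac{Z((\lambda\pm\delta)H^T)}{Z(\lambda H^T)}
\mp\delta p'(\lambda)\right\}.\]
By Lemma \ref{lem::velocity}, the right side converges in $L^1$ to
$\max_\pm\{p(\lambda\pm\delta)-p(\lambda)\mp\delta p'(\lambda)\}$, which is
$o(\delta)$ as $\delta\to0$. Hence $\E\la|Y|\ra_{\lambda H^T}\to0$ as
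$T\to\infty$.

By symmetry, $\E\la Fh^t\ra_{\lambda H^T}$ is the same for all $t\leq T$. For
$t=T$ it equals $\E\la Fh\ra_{\lambda h}$, since
$\omega_{T-1}\stackrel{d}{=}\omega$. Likewise
$\E\la F\ra_{\lambda H^T}=\E[F]$. Consequently
\[ \E\la Fh\ra_{\lambda h}-p'(\lambda)\,\E[F]=\E\la FY\ra_{\lambda H^T}.\]
The left side does not depend on $T$ and the right side tends to zero. So
\begin{equation}
\label{eqn::factor}
\E\la Fh\ra_{\lambda h}=\E[F]\,\E\la h\ra_{\lambda h}
\qquad\text{for all }\lambda>0.
\end{equation}
Both sides are continuously differentiable in $\lambda\in\R$, so their
derivatives at $\lambda=0$ agree:
\[ \E\Big\la Fh_{\sigma_1}\Big(\sum_{b=1}^nh_{\sigma_b}
-nh_{\sigma_{n+1}}\Big)\Big\ra
=\E[F]\,\E\big\la h_{\sigma_1}(h_{\sigma_1}-h_{\sigma_2})\big\ra.\]
Now average over $h$, using $\E[h_ih_j\mid\omega]=f(q_{ij})$. The terms
$f(1)\E[F]$ cancel, and \eqref{eqn::gg} remains.
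\end{proof}

Equation \eqref{eqn::factor} has the form of a Franz-De Sanctis identity. The
same differentiation is applied to those identities in \cite[Lemma 2.1]{P26}.

It remains to see that the functions $c(\rho^r)$ are enough. For $\psi(z)=z$
they are the monomials and this is immediate. The next lemma is needed only to
cover every $\psi\in\CC$.

\begin{lemma}
\label{lem::dense}
Let $\nu$ be a finite signed measure on $[-1,1]$ with total mass zero. If
$\int c(\rho^r)\,\nu(d\rho)=0$ for all $r\in\N$, then $\nu=0$.
\end{lemma}
\begin{proof}
Expanding $\psi$ in orthonormal Hermite polynomials gives
$c(\rho)=\sum_{k\geq0}c_k\rho^k$, where the $c_k$ are the squared coefficients
and $\sum_kc_k<\infty$. Since $\psi'(0)\neq0$, the function $\psi$ is not even,
so $c_k>0$ for some odd $k$. The hypotheses say that
\begin{equation}
\label{eqn::powers}
\sum_{k\geq1}c_k\int\phi(\rho^k)\,\nu(d\rho)=0
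\end{equation}
for every monomial $\phi$. A finite signed measure on $[-1,1]$ is determined by
its moments, so \eqref{eqn::powers} holds for every bounded Borel $\phi$.
Taking the indicators of $\{-1\}$, $\{0\}$ and $\{1\}$ in turn shows that $\nu$
has no mass at these points.

For $\theta\in\R$, let $e_\theta(\rho)=(-\log|\rho|)^{-\ii\theta}$ when
$0<|\rho|<1$, and $e_\theta(\rho)=0$ otherwise. Then
$e_\theta(\rho^k)=k^{-\ii\theta}e_\theta(\rho)$, so \eqref{eqn::powers} gives
\[ D(\ii\theta)\int e_\theta\,d\nu=0,\qquad\text{where }
D(w)=\sum_{k\geq1}c_kk^{-w}.\]
The function $D$ is continuous on $\{\operatorname{Re}w\geq0\}$, holomorphic in
the interior, and not identically zero. By Schwarz reflection, it cannot vanish
on an interval of the imaginary axis. As $\int e_\theta\,d\nu$ is continuous in
$\theta$, it vanishes for all $\theta$. This integral is the Fourier transform
of the image of $\nu$ under $\rho\mapsto\log(-\log|\rho|)$. Hence $\nu$
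annihilates all bounded even functions.

Next take $\phi(\rho)=\operatorname{sgn}(\rho)e_\theta(\rho)$ in
\eqref{eqn::powers}. The terms with even $k$ vanish by what we just proved. The
same argument, with $D$ restricted to odd $k$ and with
$\operatorname{sgn}(\rho)\nu(d\rho)$ in place of $\nu$, shows that $\nu$
annihilates all bounded odd functions. So $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::urn}]
For fixed $n$ and $F$, the difference of the two sides of \eqref{eqn::gg} is
$\int f\,d\nu$ for a finite signed measure $\nu$ of total mass zero. By Lemmas
\ref{lem::gg} and \ref{lem::dense}, $\nu=0$. Taking $f=1_{[s,1]}$ gives
\eqref{eqn::urn} for $a=1$, and exchangeability gives it for every $a$.
\end{proof}

\section{Duplication}
\label{sec::duplication}

Until the proof of Theorem \ref{thm::main}, we use only that $R$ is an
exchangeable positive semidefinite array with unit diagonal that obeys
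\eqref{eqn::urn}. The following lemma produces many well separated copies of a
replica. It is a form of Panchenko's duplication theorem
\cite[Theorem 4]{P13}, and the exponent $x(s)$ below also appears in his proof.
We have not found the counting argument in the literature. The closest
precedent we know of is \cite{P11}, which conditions on \emph{all} replicas
being mutually separated and handles finitely many overlap values. We require
only one replica at a time to be separated from the rest, an event whose
probability decays more slowly than $1/N$.

\begin{lemma}
\label{lem::duplication}
Let $s\in[-1,1]$ satisfy $x(s)>0$, let $n\geq1$, and let $A$ be a Borel set of
$n\times n$ matrices such that
\[ \gamma=\p(R^n\in A\text{ and }R_{an}<s\text{ for all }a<n)>0.\]
Call $b\geq n$ a \emph{copy} if the overlap matrix of the replicas
$1,\ldots,n-1,b$ lies in $A$. Then for every $m$, with positive probability
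there are $m$ copies whose mutual overlaps are all less than $s$.
\end{lemma}
\begin{proof}
Fix $N>n$. Say that $b\leq N$ is \emph{isolated} if $R_{ab}<s$ for all
$a\leq N$ with $a\neq b$. If replica $n$ has overlap less than $s$ with all the
others among the first $k$, then by \eqref{eqn::urn} its overlap with replica
$k+1$ is at least $s$ with conditional probability $(1-x(s))/k$. This gives the
probability that $n$ is an isolated copy, and by exchangeability every
$b\in\{n,\ldots,N\}$ has the same probability. So the expected number of
isolated copies is
\[ (N-n+1)\,\gamma\prod_{k=n}^{N-1}\left(1-\frac{1-x(s)}{k}\right)
\asymp N^{x(s)}\qquad\text{as }N\to\infty.\]
For large $N$ this exceeds $m$, so with positive probability there are at least
$m$ isolated copies.
\end{proof}

The first assertion of the next proposition is Talagrand's positivity principle
\cite{T03}, and the second is Panchenko's theorem. The comparison of
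barycenters at the end of the proof is taken from \cite{P13}.

\begin{proposition}
\label{prop::ultrametric}
Almost surely, $R_{12}\geq0$ and $R_{12}\geq\min(R_{13},R_{23})$.
\end{proposition}
\begin{proof}
Realize $R$ as the Gram matrix of unit vectors $u_1,u_2,\ldots$ in a Hilbert
space. Suppose $x(s)>0$ for some $s<0$. Lemma \ref{lem::duplication} with $n=1$
gives, with positive probability, $m$ of these vectors whose sum has squared
norm at most $m+m(m-1)s$. This is negative for large $m$, which is impossible.
Thus $R_{12}\geq0$.

Suppose the second assertion fails. By exchangeability,
$\p(R_{12}<R_{13}\leq R_{23})>0$. On this event $R_{23}<1$, since otherwise
$u_2=u_3$ and $R_{12}=R_{13}$. So there are constants $\alpha<\beta$ with
$\p(R_{12}\leq\alpha,\ \beta\leq R_{13}\leq R_{23}<1)>0$. Put
$\epsilon=(\beta-\alpha)^2/4$. Covering $[0,1)$ by finitely many intervals of
the form $[s-\epsilon,s)$, we find $s\in(0,1]$ for which the event
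\[ R_{12}\leq\alpha,\qquad\beta\leq R_{13}<s,\qquad s-\epsilon\leq R_{23}<s\]
has positive probability. In particular, $x(s)>0$ and $\alpha<s$.

Fix $m$, and apply Lemma \ref{lem::duplication} to this event to obtain $m$
copies of replica $3$. By exchangeability, with positive probability the
replicas $3,\ldots,m+2$ are such copies, with mutual overlaps less than $s$. On
that event, replica $2$ has overlap less than $s$ with each of the other $m+1$
replicas. We may therefore relabel it as the last one and apply the lemma again
with $n=m+2$. With positive probability we obtain disjoint sets $I$ and $J$,
each of $m$ replicas, such that
\[ R_{1a}\leq\alpha,\qquad R_{1b}\geq\beta,\qquad R_{ab}\geq s-\epsilon
\qquad\text{for all }a\in I,\ b\in J,\]
and distinct members of the same set have overlap less than $s$.

Let $u_I$ and $u_J$ be the averages of the vectors indexed by $I$ and $J$. Then
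$\|u_I\|^2$ and $\|u_J\|^2$ are at most $s+1/m$, while
$(u_I,u_J)\geq s-\epsilon$. Hence
\[ 4\epsilon=(\beta-\alpha)^2\leq(u_1,u_J-u_I)^2\leq\|u_J-u_I\|^2
\leq2\epsilon+\frac2m.\]
This is false for $m>1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::main}]
The replicas of $(\xi,Q)$ obey the urn rule by Proposition \ref{prop::urn}. By
Proposition \ref{prop::ultrametric} and exchangeability, the array $R$ is a.s.\
non-negative and ultrametric. Every particle occurs as a replica, so $Q$ is
ultrametric and $S_Q\subseteq[0,1)$. Proposition \ref{prop::identify} now shows
that $(\xi,Q)$ is a continuous RPC.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS07} M. Aizenman, R. Sims, and S. L. Starr. Mean-field spin glass
models from the cavity-ROSt perspective. In \emph{Prospects in Mathematical
Physics}, Contemp. Math. 437, pages 1--30. Amer. Math. Soc., 2007.

\bibitem{A08} L.-P. Arguin. Competing particle systems and the Ghirlanda-Guerra
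identities. \emph{Electron. J. Probab.}, 13:2101--2117, 2008.

\bibitem{AA09} L.-P. Arguin and M. Aizenman. On the structure of
quasi-stationary competing particle systems. \emph{Ann. Probab.},
37:1080--1113, 2009.

\bibitem{BR00} F. Baffioni and F. Rosati. Some exact results on the ultrametric
overlap distribution in mean field spin glass models (I). \emph{Eur. Phys. J.
B}, 17:439--447, 2000.

\bibitem{BS98} E. Bolthausen and A.-S. Sznitman. On Ruelle's probability
cascades and an abstract cavity method. \emph{Comm. Math. Phys.}, 197:247--276,
1998.

\bibitem{DS82} L. N. Dovbysh and V. N. Sudakov. Gram-de Finetti matrices.
\emph{Zap. Nauchn. Sem. Leningrad. Otdel. Mat. Inst. Steklov.}, 119:77--86,
1982.

\bibitem{GG98} S. Ghirlanda and F. Guerra. General properties of overlap
probability distributions in disordered spin systems. Towards Parisi
ultrametricity. \emph{J. Phys. A}, 31:9149--9155, 1998.

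\bibitem{M08} J. Miller. Quasi-stationary random overlap structures and the
continuous cascades. arXiv:0806.1915, 2008.

\bibitem{P10} D. Panchenko. The Ghirlanda-Guerra identities for mixed $p$-spin
model. \emph{C. R. Math. Acad. Sci. Paris}, 348:189--192, 2010.

\bibitem{P11} D. Panchenko. Ghirlanda-Guerra identities and ultrametricity: an
elementary proof in the discrete case. arXiv:1106.3984, 2011.

\bibitem{P13} D. Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of
Math. (2)}, 177:383--393, 2013. Theorem numbers refer to arXiv:1112.1003.

\bibitem{Pbook} D. Panchenko. \emph{The Sherrington-Kirkpatrick Model}.
Springer, 2013.

\bibitem{P26} D. Panchenko. The M\'ezard-Parisi ansatz via the Franz-De Sanctis
identities. arXiv:2612.20232, 2026.

\bibitem{Pit06} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture
Notes in Math. 1875. Springer, 2006.

\bibitem{Ru87} D. Ruelle. A mathematical reformulation of Derrida's REM and
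GREM. \emph{Comm. Math. Phys.}, 108:225--239, 1987.

\bibitem{RA05} A. Ruzmaikina and M. Aizenman. Characterization of invariant
measures at the leading edge for competing particle systems. \emph{Ann.
Probab.}, 33:82--113, 2005.

\bibitem{T03} M. Talagrand. \emph{Spin Glasses: A Challenge for
Mathematicians}. Springer, 2003.

\end{thebibliography}

\end{document}
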